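# Counterdiabaticity and the optimal depth of the quantum approximate optimization algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wurtz and Love argued that the Trotter error of the quantum approximate optimization algorithm (QAOA) acts as a counterdiabatic term. They concluded that QAOA converges as a power of its depth $p$ and improves on annealing by an unquantified amount. We determine the depth that QAOA needs in terms of the minimum gap $\Delta$ of the annealing path, and prove a separation from annealing. On every gapped instance there are angles with error at most $\exp[-(p/p_0)^{2/3}]$, where $p_0\le\Delta^{-3/2-o(1)}$. The exponent $3/2$ cannot be lowered by any choice of angles. When the small gaps come from isolated avoided crossings, depth $\Delta^{-1-o(1)}$ suffices, with random angles drawn independently of the instance. This exponent is also optimal, while every instance-independent annealing schedule needs time $\Omega(\Delta^{-2})$. We illustrate the results on a two-level crossing, a chain of crossings, and MaxCut.

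## 1 Introduction

The quantum approximate optimization algorithm (QAOA) [1] seeks the ground state $|0_T\rangle$ of a target Hamiltonian $H_T$. Starting from the ground state $|0_S\rangle$ of a simple Hamiltonian $H_S$, it prepares

$$|\gamma,\beta\rangle=e^{-i\beta_pH_S}e^{-i\gamma_pH_T}\cdots e^{-i\beta_1H_S}e^{-i\gamma_1H_T}|0_S\rangle. \tag{1}$$

We measure its error by the infidelity $\mathcal I=1-|\langle 0_T|\gamma,\beta\rangle|^2$. If $-H_T$ is a nonnegative objective function, the approximation ratio obeys $1-C\le\mathcal I$.

Throughout, $\|H_S\|,\|H_T\|\le1$. The Hilbert space is finite dimensional, and may be any sector preserved by both Hamiltonians. The annealing path

$$H(\lambda)=(1-\lambda)H_S+\lambda H_T$$

has levels $E_0\le E_1\le\cdots$ and gap $g(\lambda)=E_1-E_0\ge\Delta>0$ on $[0,1]$. The letter $c$ denotes absolute constants.

Wurtz and Love [2] observed that the leading Trotter error of Eq. (1), the commutator $[H_T,H_S]$, is also the leading counterdiabatic term. From a perturbative matching and Kibble–Zurek scaling they argued that $1-C(p)\sim p^{-\mu}$, and that QAOA outperforms annealing of equal duration. They left an explicit separation as an open question.

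Several rigorous bounds are now available. Convergence without a rate was proved in [3], and the rate $O(1/p)$ for counterdiabatic angles on gapped instances in [4]. An, Costa and Berry [5] reach error $\epsilon$ at depth $\Delta^{-3-o(1)}/\epsilon$. Continuous annealing needs time at most $\Delta^{-2}$ up to logarithms [6, 7], which product formulas turn into depth $\Delta^{-2-o(1)}$. To our knowledge this is the best general guarantee for Eq. (1). Schedules that slow down where the gap is small reach time about $\Delta^{-1}$ if that region is narrow [8–12]. They must know or measure where the region lies, and locating it can be NP-hard [13].

How much depth does QAOA need, and can it do anything that annealing cannot? Our first result answers the first question.

**Theorem 1 (adapted angles).** *Let $\Delta=\min g$, and set*

$$J=\Big(\int_0^1\frac{d\lambda}{g(\lambda)^3}\Big)^{1/2}\le\Delta^{-3/2},\qquad p_0=J\,e^{c\sqrt{\log(4/\Delta)}}.$$

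*For every $p\ge p_0$ there are angles in $[-1,1]$, determined by the functions $E_0$ and $g$, with*

$$\mathcal I\le\exp\big[-(p/p_0)^{2/3}\big]. \tag{2}$$

The quantity $J$ is the square root of the integral in the standard adiabatic bound [14]. Section 6 gives instances on which all angles, of any size, need $p=\Omega(\Delta^{-3/2})$. The worst-case gap exponent of QAOA is therefore exactly $3/2$.

With ancillas and phase estimation, the exponent $3/2$ follows from eigenpath traversal [15] and a path length bound [16]. A related black-box lower bound for general paths is in [17]. As in [12, 16], we use the bounded total curvature of $E_0$. The new step is to turn it into a radius of analyticity for the ground state.

Our second result concerns first-order transitions, which were set aside in [2]. For $0<\Delta\le G\le1$, say that an instance has *isolated crossings* if

$$g\ge\Delta,\qquad E_2-E_0\ge G,\qquad g(0),g(1)\ge G,\qquad \big|\{\lambda:g(\lambda)\le x\}\big|\le x/G\ \text{ for all }x>0. \tag{3}$$

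Here $\lambda$ ranges over $[0,1]$, and $E_2=\infty$ in dimension two. The second condition says that only one level at a time approaches the ground state. The last is the narrowness condition of [9, 10]. The number and positions of the crossings are not specified.

**Theorem 2 (blind angles).** *For $0<\epsilon,\delta\le1/2$ there is an explicit distribution of angles in $[-1,1]$, depending only on $\Delta,G,\epsilon,\delta$, with depth*

$$p\le\frac{1}{\Delta}\cdot\frac{e^{c\sqrt{\log(1/\epsilon\delta\Delta)}}}{\delta^4G^9}, \tag{4}$$

*such that on every instance obeying Eq. (3), $\mathcal I\le\epsilon$ with probability at least $1-\delta$.*

The regime of interest has $\Delta$ exponentially small and $G$ polynomially small in the system size, so that $p=\Delta^{-1-o(1)}$. Section 8 shows that every instance-independent annealing schedule needs time $\Omega(\Delta^{-2})$ on this class. The separation is thus quadratic.

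The mechanism is the commutator term of [2], made dominant by using angles of both signs. Commutator terms have also been engineered by fast driving [18] and gate sequences [19]. The instance-agnostic expansion of [20] has order about $1/\Delta$, which counts nested commutators rather than layers. Our use of forward and reversed ramps is modeled on amplitude amplification and its adiabatic fixed-point form [21, 22]. Oscillating drives at avoided crossings were proposed in [23, 24].

## 2 Outline of the paper

Section 3 introduces two tools, a discrete adiabatic theorem to all orders and a product formula. Section 4 constructs the angles and proves both theorems. Sections 5 and 6 give examples showing that the two exponents are optimal, and Section 7 applies Theorem 2 to MaxCut. Section 8 proves the lower bound for annealing, and Section 9 concludes. The appendices prove the two tools.

## 3 Discrete ramps and counterdiabatic corrections

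Rescaling both Hamiltonians by a constant rescales $g$, $\Delta$ and $G$, preserves Eq. (3), and can be absorbed in the angles. In Sections 3 and 4 and the appendices we therefore take $\|H_S\|,\|H_T\|\le\nu$ and $G\le\nu$, where $\nu$ is a sufficiently small absolute constant. Write $V=H_T-H_S$. We often use the fact that $\|X^{-1}\|\le R$ and $\|X'-X\|\le1/(2R)$ imply $\|X'^{-1}\|\le2R$.

Given unitaries $W(z)$ for $z\in[0,1]$, define their *ramp*

$$\mathrm{Ramp}[W]=W(z_{N-1})\cdots W(z_{-N}),\qquad z_q=f(q/q_*),\qquad f(x)=\tfrac12(1+\operatorname{erf}x).$$

**Lemma 1.** *Fix $M\ge1$, $0<\kappa_0\le1$ and $0<\eta\le1/2$. There are $q_*$ and*

$$N=O_M\big(\kappa_0^{-1}\log^{3/2}(1/\kappa_0\eta)\big),$$

*depending only on these three numbers, with the following property. Let $W(z)$ be holomorphic with $\|W\|\le2$ for $|z|\le2$, and unitary on $[0,1]$. Suppose a circle $\Gamma$ of radius $\kappa\in[\kappa_0,1]$ satisfies $\|(\zeta-W(z))^{-1}\|\le M/\kappa$ for all $\zeta\in\Gamma$ and $|z|\le2$. Then the spectral projector $P(z)=\frac1{2\pi i}\oint_\Gamma(\zeta-W(z))^{-1}d\zeta$ obeys*

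$$\big\|P(1)\,\mathrm{Ramp}[W]-\mathrm{Ramp}[W]\,P(0)\big\|\le\eta.$$

The proof, in Appendix A, splits a discrete gauge potential off each step and iterates. The ramp is then, to exponential accuracy, the exact counterdiabatic evolution of a slightly deformed path. This is a discrete version of the superadiabatic iteration of [25, 26]. We give the full proof because Ref. [5] found a missing step in the published high-order discrete theorem.

A product of $n$ exponentials of $H_S$ and $H_T$ is a QAOA circuit of depth at most $n$, after padding with zero angles. The next lemma is a standard consequence of Suzuki's formulas [27], derived in Appendix B.

**Lemma 2.** *For $0<\eta\le1/2$ there is a QAOA circuit $F(\lambda,t)$ of depth $e^{O(\sqrt{\log(1/\eta)})}$ with*

$$\|F(\lambda,t)-e^{-itH(\lambda)}\|\le\eta$$

*for $t\in[-1,1]$ and complex $|\lambda|\le2$. Its angles are $t(1-\lambda)$ or $t\lambda$ times fixed numbers in $[-1,1]$. It is exact at $\lambda=0$ and $\lambda=1$.*

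## 4 Counterdiabatic QAOA at optimal depth

Both constructions divide $[0,1]$ into cells and carry the ground state across one cell at a time.

### 4.1 Adapted angles

Ordinary perturbation theory allows cells of length about $g$. Each costs about $1/g$ steps, which gives $\Delta^{-2}$ in the worst case. We show that a cell may extend until the ground energy departs from its tangent line by about $g$.

**The cells.** The function $E=E_0$ is concave on the whole real line, with slope at most $\|V\|$ in modulus. Hence $\mu=-E''$ is a positive measure of mass at most $2\|V\|\le1$. For $a\in[0,1]$ put

$$\phi_a(x)=E(a)+xE'(a)-E(a+x),\qquad 0\le\phi_a(x)\le|x|\,\mu\big([a-|x|,a+|x|]\big).$$

Let $r(a)$ be the largest $r\le1$ with $\phi_a(\pm r)\le g(a)$. Then $r(a)\ge g(a)$, and

$$g(a)/r\le\mu([a-r,a+r])\qquad\text{if } r=r(a)<1. \tag{5}$$

Set $a_0=0$ and $a_{i+1}=\min(1,a_i+r_i/32)$, with $r_i=r(a_i)$ and $g_i=g(a_i)$. There are at most $33/\Delta$ cells.

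**One cell.** Fix a cell $[a,a+\ell]$ and write $g=g(a)$, $r=r(a)$, $h=H(a)-E(a)$ and $v=V-E'(a)$. The operator inequality $H(a\pm r)\ge E(a\pm r)$ gives

$$\pm\,rv\le h+g. \tag{6}$$

With $Z=(h+g)^{1/2}$, this says $\|Z^{-1}vZ^{-1}\|\le1/r$.

The spectrum of $h$ lies in $\{0\}\cup[g,\infty)$. Thus $\|Z(h-w)^{-1}Z\|\le8$ for complex $w$ with $g/4\le|w|\le3g/4$. Put $h_z=h+z\ell v$. For $|z|\le2$ we have $|z|\ell/r\le1/16$, so

$$\|(h_z-w)^{-1}\|\le\|Z^{-1}\|^2\,\big\|\big(Z^{-1}(h-w)Z^{-1}+z\ell\,Z^{-1}vZ^{-1}\big)^{-1}\big\|\le16/g.$$

Let $\Gamma$ be the circle $|\zeta-1|=g/2$. Each of its points is $\zeta=e^{-iw}$ with $w$ in the above range. Since

$$\zeta-e^{-ih_z}=i\zeta\,(h_z-w)\,(1+O(\nu)),$$

the resolvent of $e^{-ih_z}$ on $\Gamma$ is at most $32/g$.

For $z\in[0,1]$, Eq. (6) and the min-max principle place the lowest eigenvalue of $h_z$ in $[-g/32,0]$, and the next at or below $17g/16$. The projector associated with $\Gamma$ has rank one by continuity, so it is the ground projector. We also obtain

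$$g(\lambda)\le2g(a)\qquad\text{on the cell}. \tag{7}$$

Now take $F$ from Lemma 2 with accuracy $10^{-4}\Delta$, the same for all cells, and let

$$W(z)=e^{i(E(a)+z\ell E'(a))}F(a+z\ell,1).$$

For real $z$ the prefactor is a global phase. We have $\|W(z)-e^{-ih_z}\|\le2\cdot10^{-4}g$, so the resolvent of $W$ on $\Gamma$ is at most $64/g$. Lemma 1 applies with $\kappa=\kappa_0=g/2$ and $M=32$.

By the resolvent identity, the rank-one projector that the ramp transports differs from the ground projector by at most

$$\frac g2\cdot\frac{32}{g}\cdot\frac{64}{g}\cdot2\cdot10^{-4}g<\frac14 .$$

**Joining the cells.** At a common endpoint $a_i$, the two adjacent cells give rank-one spectral projectors of the same unitary $F(a_i,1)$. They are within $1/2$ of each other, so they are equal. At $\lambda=0$ and $1$ they are the true ground projectors, because $F$ is exact there.

Take $\eta=\epsilon\Delta/33$ in Lemma 1. The concatenated ramps then give $\mathcal I\le\epsilon$ at depth

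$$e^{O(\sqrt{\log(1/\Delta)})}\,\log^{3/2}(1/\epsilon)\,\sum_i\frac1{g_i},\qquad 0<\epsilon\le\tfrac12. \tag{8}$$

**Counting.** The gap is 1-Lipschitz, so $g\le2\Delta$ on an interval of length $\Delta$. Hence $1/\Delta=O(J)$, which bounds the last cell's term. For the other cells, the Cauchy–Schwarz inequality gives

$$\sum_i\frac1{g_i}\le\Big(\sum_i\frac{r_i}{g_i^3}\Big)^{1/2}\Big(\sum_i\frac{g_i}{r_i}\Big)^{1/2}.$$

The first sum on the right is at most $256J^2$ by Eq. (7).

In the second sum, at most 32 terms have $r_i=1$, and Eq. (5) bounds the rest by $\sum_i\mu([a_i-r_i,a_i+r_i])$. Consider those intervals that contain a given point and have $r_i\in[R,2R]$. Their centers lie in a range of length $4R$ and are at least $R/32$ apart, so there are at most 129 of them. There are $O(\log(1/\Delta))$ dyadic scales $R$, and $\mu$ has mass at most one. Therefore

$$\sum_i1/g_i=O\big(J\sqrt{\log(1/\Delta)}\big).$$

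The depth (8) is thus at most $p_0\log^{3/2}(1/\epsilon)$. Solving for $\epsilon$ proves Theorem 1. ∎

### 4.2 The Trotter error as a catalyst

For blind angles we first solve a two-level problem. Write a Hermitian $2\times2$ matrix as a scalar plus $\frac12\vec A\cdot\vec\sigma$, and let $\hat A=\vec A/|\vec A|$. A narrow crossing between $A$ and $B$ means that $\vec A$ and $\vec B$ are nearly antiparallel. Their commutator is perpendicular to both, so it holds the gap open wherever the crossing lies.

**Lemma 3.** *Let $g_0>0$, $0<\theta\le1$ and $0<\eta\le1/2$. There is a product of*

$$O\big(g_0^{-3}\theta^{-1}\log^{5/2}(1/g_0\theta\eta)\big)$$

*factors $e^{-itA}$ and $e^{-itB}$, with times $t\in[-1,1]$ depending only on $g_0,\theta,\eta$, with the following property. Whenever*

$$g_0\le|\vec A|,|\vec B|\le2\nu,\qquad|\hat A+\hat B|\ge\theta,$$

*it maps the ground state of $A$ to within $\eta$ of the ground space of $B$.*

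*Proof.* Scalars contribute only phases, so take $A$ and $B$ traceless. Put $\rho=g_0\theta$ and

$$W(t,s)=e^{-i\rho(1-t)A}\,e^{-i\rho tB}\;\,e^{-iA}e^{-isB}e^{iA}e^{isB}.$$

In the last four factors the first-order terms cancel, leaving only Trotter error. The effective generator is

$$Y=\rho A_t+sX,\qquad A_t=(1-t)A+tB,\qquad X=i[B,A]. \tag{9}$$

This has the form of the counterdiabatic Hamiltonian of [2], with the adiabatic part scaled down by $\rho$. More precisely, for complex parameters with $|t|,|1-t|,|s|\le2$,

$$\|W-(1-iY)\|\le O(\nu)\,\big(\rho\|A_t\|+|s|\,\|X\|\big). \tag{10}$$

To check Eq. (10), note that the first two factors equal $e^{-i\rho A_t}+O(\rho^2\|X\|)$ by the first-order Trotter bound. Here $\|X\|=\|[A_t,B-A]\|\le4\nu\|A_t\|$ and $\|A_t\|\le4\nu$. They therefore equal $1-i\rho A_t+O(\nu\rho\|A_t\|)$. For the last four factors use $e^Pe^Qe^{-P}e^{-Q}=1+[e^P,e^Q]e^{-P}e^{-Q}$ and

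$$[e^P,e^Q]=\int_0^1\!\!\int_0^1e^{xP}e^{yQ}\,[P,Q]\,e^{(1-y)Q}e^{(1-x)P}\,dx\,dy.$$

These give $1-isX+O(\nu|s|\,\|X\|)$. Multiplying the two expressions proves Eq. (10).

Move $(t,s)$ along the path $(0,0)\to(0,1)\to(1,1)\to(1,0)$. Since $\vec X=\vec A\times\vec B$,

$$|\vec Y|^2=\rho^2|\vec A_t|^2+s^2|\vec X|^2. \tag{11}$$

On the first and third legs, $|\vec Y|\ge\rho g_0$. On the middle leg there are two cases.

- If $\vec A\cdot\vec B\ge0$, then $|\vec A_t|\ge g_0/\sqrt2$.
- Otherwise $|\hat A\times\hat B|=\frac12|\hat A+\hat B|\,|\hat A-\hat B|\ge\theta/\sqrt2$, so $|\vec X|\ge\rho g_0/\sqrt2$.

Hence $\|Y\|\ge\omega_0:=\rho g_0/3$ on the whole path.

Cut the middle leg into $\lceil1/g_0\rceil$ equal segments. Cut the other legs at $s=(8/9)^j$, stopping at the first value below $\omega_0$. On a segment starting at $Y_0$, with $\omega=\|Y_0\|$, Eq. (11) and the smallness of $\nu$ show that $Y$ changes by at most $\omega/8$.

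Parametrize the segment affinely by $z\in[0,1]$. For $|z|\le2$, Eqs. (10) and (11) give

$$\|W(z)-(1-iY_0)\|\le\omega/4+O(\nu)\,\omega\le\omega/2.$$

The normal matrix $1-iY_0$ has eigenvalues $1\pm i\omega$. Lemma 1 applies to the circle of radius $\omega$ about $1+i\omega$, with $M=2$ and $\kappa_0=\omega_0$.

On every segment, the transported eigenvector of $W$ is the one whose eigenvalue has positive imaginary part. The segments therefore join. At the two ends of the path this eigenvector is the ground state of $A$ and of $B$ respectively. There are $O(1/g_0+\log(1/\omega_0))$ segments, and dividing the error $\eta$ among them gives the stated length. ∎

### 4.3 Blind angles

We now reduce an instance obeying Eq. (3) to Lemma 3. Let $\eta=(\epsilon\delta\Delta)^{c}$ with $c$ large, and let $L=\log(1/\eta)$. We build the circuit from gates $e^{-itH(\lambda)}$ with $|t|\le1$, and compile them at the end.

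**The circuit.** Draw $\xi$ uniformly from $[0,G)$ and cut $[0,1]$ at the points of $\xi+G\mathbb Z$. This gives at most $2/G$ cells. For a cell $[a,b]$ and $\lambda\in[a,b]$, define

$$U_\lambda=\mathrm{Ramp}\big[z\mapsto e^{-iH(a+z(\lambda-a))}\big],\qquad K(\lambda)=U_\lambda^{-1}H(\lambda)U_\lambda .$$

The ramp has parameters $M=10$, $\kappa_0=G/4$ and $\eta$, so $N=O(L^{3/2}/G)$.

Let $\lambda_1,\dots,\lambda_d$ be the Chebyshev nodes of $[a,b]$, with $d=O(L^{3/2})$ fixed below. Draw pause times $t_1,\dots,t_d$ independently and uniformly from $[0,1]$, and put

$$U=U_b\,e^{-it_dK(\lambda_d)}\cdots e^{-it_1K(\lambda_1)},\qquad A=H(a),\qquad B=U^\dagger H(b)U. \tag{12}$$

Each factor $e^{-it_jK(\lambda_j)}$ is a ramp, a pause and the inverse ramp. Thus $e^{-itB}=U^\dagger e^{-itH(b)}U$ uses $O(dN)$ gates.

The circuit for the cell is the product of Lemma 3 in $A$ and $B$, followed by $U$. Its parameters are

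$$g_0=\frac{\delta G^2}{2},\qquad \tau=\frac{\Delta}{4d^2},\qquad\theta=\frac{\delta G\tau}{16}.$$

No step of this construction refers to the instance.

**The cut points avoid the crossings.** By Eq. (3), the expected number of cut points with $g\le g_0$ is at most $g_0/G^2=\delta/2$. So with probability at least $1-\delta/2$, every cell has $g(a),g(b)\ge g_0$. Fix such a $\xi$.

**The ramps preserve a band.** Let $\Gamma$ be the circle about $1$ of radius $G/4$ if $g(a)>G/2$, and of radius $3G/4$ otherwise. Since $E_2-E_0\ge G$, it is at least $G/5$ from the spectrum of $e^{-i(H(a)-E_0(a))}$. For $|z|\le2$, the ramp's gate with the same energy shift differs from this unitary by $O(\nu)G\le G/10$. Lemma 1 gives

$$\|P_\lambda U_\lambda-U_\lambda P_a\|\le\eta.$$

Here $P_\lambda$ projects on the lowest level of $H(\lambda)$ in the first case, and on the lowest two in the second.

For the analysis we make this relation exact. Put $P'=U_\lambda^\dagger P_\lambda U_\lambda$, and let $S_\lambda$ be the unitary polar factor of $P'P_a+(1-P')(1-P_a)$. Then $S_\lambda P_a=P'S_\lambda$ and $\|S_\lambda-1\|=O(\eta)$. Also $S_\lambda$ is continuous in $\lambda$, with $S_a=1$.

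Replace every $U_\lambda$ by $U_\lambda S_\lambda$, at a cost of $O(\eta)$ per use. Now $K(\lambda)$, $A$ and $B$ all commute with $P_a$.

If $P_a$ has rank one, the product of Lemma 3 multiplies the ground state of $H(a)$ by a phase. Then $U$ carries it to the ground state of $H(b)$, as required. From here on suppose $P_a$ has rank two.

On the range of $P_a$, $K(\lambda)$ has a continuous Bloch vector $\vec k(\lambda)$, with

$$|\vec k(\lambda)|=g(\lambda)\ge\Delta,\qquad\vec k(a)=\vec A.$$

Before the replacement, $K(\lambda)$ was an entire function of $\lambda$. It was bounded by $e^{O(NG)}=e^{O(L^{3/2})}$ on the disk of radius $G$ about the cell's midpoint. On the cell, truncating its Taylor series after $d$ terms leaves an error $2^{-d}e^{O(L^{3/2})}$. We fix $d=O(L^{3/2})$ so that $\vec k$ is within $O(\eta)$ of a polynomial of degree less than $d$.

**The pauses prevent cancellation.** The remaining danger is that $\vec B$ is almost exactly antiparallel to $\vec A$. We claim that

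$$\Pr\big[\,|\hat A+\hat B|<\theta\,\big]\le4\theta/\tau. \tag{13}$$

Let $R_j$ be the rotation about $\vec k_j=\vec k(\lambda_j)$ through the angle $t_j|\vec k_j|$. Put $\vec n_0=\hat A$ and $\vec n_j=R_j\vec n_{j-1}$. By Eq. (12),

$$|\hat A+\hat B|=|\vec n_d+\hat k(b)|.$$

Call $j$ *active* if $|\vec k_j\times\vec n_{j-1}|\ge\tau$.

Suppose no index is active. Then $|\vec n_j-\vec n_{j-1}|\le\tau$ for every $j$, and so $|\vec k_j\times\vec n_0|\le d\tau$. The Lebesgue constant of $d$ Chebyshev nodes is at most $1+\frac2\pi\log d\le d$. Interpolation therefore gives

$$|\vec k(\lambda)\times\vec n_0|\le d^2\tau+O(d\eta)<\Delta\qquad\text{on }[a,b].$$

Because $|\vec k|\ge\Delta$, the component $\vec k\cdot\vec n_0$ never vanishes. It is positive at $a$, hence also at $b$. Thus $|\vec n_d+\hat k(b)|\ge\sqrt2-d\tau>\theta$, and the event in Eq. (13) does not occur.

Otherwise let $j$ be the first active index. The event that a given $j$ is first depends only on $t_1,\dots,t_{j-1}$. Condition on all pause times except $t_j$. The event in Eq. (13) then requires $\vec n_j$ to lie within $\theta$ of a fixed vector. For two values $t,t'\in[0,1]$ of $t_j$,

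$$|\vec n_j(t)-\vec n_j(t')|=2\,|\hat k_j\times\vec n_{j-1}|\,\sin\frac{|t-t'|\,|\vec k_j|}{2}\ge\frac{\tau}{2}|t-t'|.$$

The bad values of $t_j$ therefore lie in an interval of length $4\theta/\tau$. Averaging over the disjoint possibilities for $j$ proves Eq. (13).

**Counting.** By a union bound, Lemma 3 applies in all rank-two cells except with probability $(2/G)(4\theta/\tau)=\delta/2$. In each of them it produces the ground state of $B$, which $U$ maps to the ground state of $H(b)$. The total failure probability is at most $\delta$.

The number of gates is

$$\mathcal N=O\Big(\frac1G\cdot\frac{L^{5/2}}{g_0^3\theta}\cdot dN\Big)=O\Big(\frac{L^{17/2}}{\delta^4G^9\Delta}\Big).$$

Compile each gate by Lemma 2 with accuracy $\eta$. All errors together are $O(\mathcal N\eta)$, which is at most $\epsilon$ for $c$ large. The depth is $\mathcal Ne^{O(\sqrt L)}$. This proves Theorem 2. ∎

## 5 Example 1: two-level crossing

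The simplest instance is a Landau–Zener crossing at an unknown position $y$,

$$H(\lambda)=\tfrac12\big[(\lambda-y)\sigma_z+\Delta\sigma_x\big],\qquad y\in[\tfrac14,\tfrac34],\quad\Delta\le\tfrac14. \tag{14}$$

Its gap is $\sqrt{(\lambda-y)^2+\Delta^2}$, so Eq. (3) holds with $G=1/4$. Theorem 2 handles every $y$ at depth $\Delta^{-1-o(1)}$.

No angles do much better, even if $y$ is known. The axes of $H_S$ and $H_T$ are within an angle $4\Delta$ of the $z$ axis. The states $|0_S\rangle$ and $|0_T\rangle$ are thus within $2\Delta$ of $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$, and every unitary $U$ obeys

$$|\langle0_T|U|0_S\rangle|\le|\langle{\downarrow}|U|{\uparrow}\rangle|+4\Delta. \tag{15}$$

Each exponential in Eq. (1) has off-diagonal element at most $4\Delta$ in modulus. These moduli are subadditive under products, so $|\langle{\downarrow}|U|{\uparrow}\rangle|\le8p\Delta$. Constant fidelity needs $p=\Omega(1/\Delta)$, and the exponent in Theorem 2 is optimal.

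## 6 Example 2: chain of crossings

To show that Theorem 1 is optimal, we place about $\Delta^{-1/2}$ crossings in series. Other linear paths with long ground state trajectories appear in [12], and other speed limits on QAOA depth in [28].

Take a particle on the sites $j=m,\dots,2m$ together with one spin. Let $\hat x$ be the position and $\mathsf h=\sum_j(|j\rangle\langle j+1|+\text{h.c.})$ the hopping operator. Set

$$u=\frac1{9m^2},\qquad\tau=\frac u{16},\qquad D(\lambda)=u(\hat x-3m\lambda)^2-\lambda^2,\qquad R=e^{-i\tau\mathsf h\sigma_y}.$$

The operator $D(\lambda)$ is affine in $\lambda$. The instance is

$$H_S=D(0)-\sigma_x,\qquad H_T=R^\dagger\big(D(1)-\sigma_z\big)R.$$

Both norms are at most 2, and halving the Hamiltonians changes only constants.

**The gap.** We use an elementary fact about a Hermitian matrix with diagonal blocks $H_1,H_2$ and off-diagonal block $X$. If the spectrum of $H_2$ is at least $s$ above that of $H_1$, the lowest eigenvalues of the matrix lie below those of $H_1$ by an amount between $0$ and $\|X\|^2/s$. This follows from min-max, since the off-diagonal part is at least $-\mathrm{diag}(\|X\|^2/s,\,s)$.

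Expanding $R$ and using $\|[\mathsf h,D(1)]\|=O(1/m)$ gives

$$H(\lambda)=D(\lambda)-(1-\lambda)\sigma_x-\lambda\sigma_z+2\lambda\tau\,\mathsf h\sigma_x+O(\tau/m).$$

The spin splitting is at least $\sqrt2$, while the spectrum of $D(\lambda)$ has width at most $4/9$. Apply the fact with $H_1$ the block of the lower spin state. Up to a common shift and errors $O(\tau/m)$, the low levels are those of

$$u(\hat x-3m\lambda)^2+\tau_\lambda\mathsf h,\qquad\tau_\lambda=\frac{2\lambda(1-\lambda)\,\tau}{\sqrt{\lambda^2+(1-\lambda)^2}}. \tag{16}$$

We have $0\le\tau_\lambda\le\tau$ everywhere, and $\tau_\lambda\ge\tau/2$ on $[1/3,2/3]$.

If the first term of Eq. (16) has gap at least $u/2$, the sum has gap at least $u/2-4\tau=4\tau$.

Otherwise $\lambda\in[1/3,2/3]$, and $3m\lambda$ is within $1/4$ of the midpoint of two adjacent sites. All other sites are then at least $u$ higher than both. The two-site block has splitting at least $2\tau_\lambda\ge\tau$. The fact, with $s=u/2$ and $\|X\|\le2\tau$, leaves a gap of at least $\tau-8\tau^2/u=\tau/2$.

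Hence $\Delta\ge\tau/4=\Omega(m^{-2})$ for large $m$.

**The depth.** The operators $H_S$ and $D(1)-\sigma_z$ commute with $\hat x$, and $\|[\hat x,R]\|\le2\tau$. Thus $\|[\hat x,e^{-i\gamma H_T}]\|\le4\tau$ for every real $\gamma$. One layer changes $\langle\hat x\rangle$ by at most $4\tau$.

The initial state is on site $m$, and the target is within $2\tau$ of a state on site $2m$. Fidelity $1/2$ requires probability at least $1/4$ on site $2m$, so $\langle\hat x\rangle$ must grow by at least $m/4$. Therefore, whatever the angles,

$$p\ge\frac{m}{16\tau}=9m^3=\Omega(\Delta^{-3/2}).$$

## 7 Example 3: MaxCut

Take any graph with $n$ vertices and at least one edge. Let $H_T$ be minus the cut size times $\chi=1/n^2$. Let $H_S=-|+\rangle\langle+|$ be the Grover mixer [29], with $|+\rangle$ the uniform superposition.

Braida et al. [13] analyzed this path for Ising costs. Their quadratic speedup needs the position of the crossing, which they show is NP-hard to compute. We check Eq. (3), so that Theorem 2 removes this need.

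Work in the span of the projections of $|+\rangle$ on the eigenspaces of $H_T$. After a shift, $H_T$ has simple levels $0=c_0<c_1<\cdots\le1$ there, with $c_1\ge\chi$. Their weights in $|+\rangle$ are $w_k>0$, with $w_0\ge2^{-n}$. For $0<\lambda<1$ the levels of $H(\lambda)$ satisfy

$$\sum_k\frac{w_k}{\lambda c_k-E}=\frac1{1-\lambda},\qquad E_0<0<E_1<\lambda c_1<E_2.$$

For $\lambda\le1/4$, the trial state $|+\rangle$ gives $g\ge1/2$. For $\lambda\ge1/4$ we have $E_2-E_0\ge\chi/4$. Also $g(1)\ge\chi$.

If $g\le\lambda\chi/2$, subtracting the equations for $E_0$ and $E_1$ gives

$$\frac{4w_0}{g}\le\frac{w_0}{|E_0|}+\frac{w_0}{E_1}=\sum_{k\ge1}\frac{w_k\,g}{(\lambda c_k-E_0)(\lambda c_k-E_1)}\le\frac{2g}{(\lambda\chi)^2}.$$

In all cases, therefore, $g\ge\chi\sqrt{w_0}/8$.

For narrowness, delete the optimal component of $|+\rangle$ from the mixer. This changes $H$ by at most $2\sqrt{w_0}$, and so changes $g$ by at most $4\sqrt{w_0}$. The optimal state now decouples, with energy zero. The remaining block has a lowest level $e(\lambda)$ that increases at rate at least $\chi$, and its other levels are nonnegative. The modified gap is thus $|e(\lambda)|$.

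It follows that $\{g\le x\}$ has measure at most $2(x+4\sqrt{w_0})/\chi$. This set is empty unless $\sqrt{w_0}\le8x/\chi$, so its measure is at most $66x/\chi^2$.

Equation (3) thus holds with $G=\chi^2/66$ and $\Delta=2^{-n/2}G$. One distribution of angles, depending only on $n$, finds a maximum cut of any $n$-vertex graph with probability $0.99$ at depth

$$p=2^{n/2+O(\sqrt n)}.$$

This matches the exponent of quantum minimum finding [30] using only the ansatz (1), with no training or intermediate measurement.

## 8 QAOA is quadratically faster than blind annealing

We now compare with annealing on the family (14). Allow any measurable control $\lambda:[0,T]\to[0,1]$ chosen independently of $y$. It may be random, and may pause, jump or reverse. This includes every QAOA circuit with nonnegative angles and angle budget $\sum_q(|\gamma_q|+|\beta_q|)=T$, such as the smooth counterdiabatic angles of [2].

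**Proposition 3.** *For $y$ uniform in $[1/4,3/4]$, the mean fidelity of any such protocol is at most $(2\pi T+32)\Delta^2$.*

The proof uses the inequality form of the Zakharov–Shabat trace formula [31], which we derive for completeness.

*Proof.* It suffices to treat a fixed control. Put $\varphi(t)=\int_0^t\lambda(t')\,dt'-yt$ and $\alpha=\Delta/2$. In the interaction picture, the amplitudes of $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ obey

$$\dot a=-i\alpha e^{i\varphi}b,\qquad\dot b=-i\alpha e^{-i\varphi}a,\qquad a(0)=1,\quad b(0)=0.$$

Hence

$$a(t)=1-\alpha^2\int_0^tdt_1\int_0^{t_1}dt_2\;e^{i(\varphi(t_1)-\varphi(t_2))}\,a(t_2).$$

Write $a_y$ and $b_y$ for the values at time $T$. Iterating this equation shows that $a_y$ is entire in $y$ and bounded for $\operatorname{Im}y\le0$.

At $y=-iY$ with $Y>0$, the exponential has modulus $e^{-Y(t_1-t_2)}$. Integrating over $t_1$ and applying Gronwall's inequality gives

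$$|a_{-iY}-1|\le e^{\alpha^2T/Y}-1.$$

For real $y$, unitarity gives $\log|a_y|\le-|b_y|^2/2$. The function $\log|a_y|$ is subharmonic and bounded above in the lower half-plane, so it lies below its Poisson integral. For large $Y$,

$$\frac1{2\pi}\int_{\mathbb R}\frac{Y^2\,|b_y|^2}{y^2+Y^2}\,dy\le-Y\log|a_{-iY}|\le-Y\log\big(2-e^{\alpha^2T/Y}\big).$$

Letting $Y\to\infty$ yields

$$\int_{\mathbb R}|b_y|^2\,dy\le\frac\pi2\,\Delta^2T.$$

By Eq. (15), the fidelity is at most $2|b_y|^2+32\Delta^2$. Averaging over an interval of length $1/2$ proves the claim. ∎

The angles of Theorem 2 are bounded by one, so their budget is at most $2p$. For constant fidelity on all instances obeying Eq. (3) with $G=1/4$, we obtain

$$T_{\text{blind QAOA}}\le\Delta^{-1-o(1)},\qquad T_{\text{blind annealing}}=\Omega(\Delta^{-2}).$$

The comparison uses the same resource as [2]. Proposition 3 also shows that the speedup requires negative angles.

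## 9 Conclusion

We have fixed the gap dependence of QAOA in two settings. With adapted angles the worst-case depth is $\Delta^{-3/2}$, up to a subpolynomial factor, and beyond it the error falls as a stretched exponential. For isolated crossings the depth is $\Delta^{-1}$, up to such a factor, even with blind angles. This is quadratically better than any blind annealing schedule, and it gives the separation asked for by Wurtz and Love. It is also a rigorous case of parameter transfer, since one distribution of angles serves the whole class.

These results have limits. They concern finite gapped systems, and do not address the Kibble–Zurek regime in which the system size goes to infinity first. Theorem 1 bounds the variational optimum, but its angles use spectral data that may be hard to compute. Theorem 2 is asymptotic, and we have not optimized its powers of $G$ and $\delta$. It remains open whether its randomness can be removed, and whether blind angles can beat $\Delta^{-2}$ when many levels approach the ground state together.

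## Appendix A: Proof of Lemma 1

For $|y|\le1/2$ we have $|f(x+iy)-f(x)|\le\frac12e^{-x^2}$. On this strip, therefore, $|f|\le3/2$. Also $f$ is within $e^{-x^2}$ of $1$ for $x\ge0$, and of $0$ for $x\le0$. Thus $W_q=W(f(q/q_*))$ is holomorphic for $|\operatorname{Im}q|\le q_*/2$.

If $\|\mathcal A\|\le\kappa/(4M)$, the resolvent of $(1+\mathcal A)W_q$ on $\Gamma$ is at most $2M/\kappa$. Let $\mathcal R_q(\mathcal A)$ be the corresponding spectral projector, which need not be orthogonal. For two such operators,

$$\|\mathcal R_q(\mathcal A)\|\le2M,\qquad\|\mathcal R_q(\mathcal A)-\mathcal R_q(\mathcal A')\|\le\frac{8M^2}{\kappa}\|\mathcal A-\mathcal A'\|. \tag{17}$$

Write $\nabla\Phi(q)=\Phi(q+1)-\Phi(q)$. Define projectors and their discrete gauge potentials by

$$\Pi_0=\mathcal R_q(0),\qquad\mathcal A_j=(2\Pi_j-1)\nabla\Pi_j,\qquad\Pi_{j+1}=\mathcal R_q(\mathcal A_j).$$

**Convergence.** Let $n\ge1$ be an integer, and put $R=288M^3/\kappa_0$ and $q_*=2(n+2)R$. Fix a real center $q_0$. Let $\|\cdot\|_j$ be the supremum norm on the disk of radius $(n+2-j)R$ about it. Cauchy's estimate gives

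$$\|\nabla\Phi\|_{j+1}\le2\|\Phi\|_j/R.$$

By induction, $\Pi_j$ is holomorphic on the $j$th disk, with $\|\Pi_j\|_j\le2M$ and $\|\mathcal A_j\|_{j+1}\le20M^2/R\le\kappa/(4M)$. The recursion is thus well defined up to $\Pi_{n+1}$. Its values do not depend on the choice of $q_0$.

Put $d_j=\|\Pi_j-\Pi_{j-1}\|_j$. The identity

$$\mathcal A_j-\mathcal A_{j-1}=2(\Pi_j-\Pi_{j-1})\nabla\Pi_j+(2\Pi_{j-1}-1)\nabla(\Pi_j-\Pi_{j-1})$$

gives $\|\mathcal A_j-\mathcal A_{j-1}\|_{j+1}\le18Md_j/R$. By Eq. (17), $d_{j+1}\le d_j/2$.

For any constant operator $Q$ we have $\nabla\Pi_0=\nabla(\Pi_0-Q)$, so Eq. (17) also gives $d_1\le\frac12\|\Pi_0-Q\|_0$. Therefore

$$d_j\le2^{-j}\|\Pi_0-Q\|_0. \tag{18}$$

**Transport.** Let $q$ be real, and abbreviate $\Pi=\Pi_n(q)$ and $\Pi'=\Pi_n(q+1)$. The operator

$$S=1+\mathcal A_n(q)=\Pi\Pi'+(1-\Pi)(1-\Pi')$$

satisfies $S\Pi'=\Pi S$ and $\|S-1\|\le1/4$. Since $\Pi_{n+1}(q)$ commutes with $SW_q$,

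$$S(\Pi'W_q-W_q\Pi)=[\Pi-\Pi_{n+1}(q),\,SW_q].$$

Equation (18) with $q_0=q$ and $Q=0$ gives $\|\Pi'W_q-W_q\Pi\|\le4d_{n+1}\le2M\,2^{-n}$. The $W_q$ are unitary, so these errors add over the $2N$ steps.

**The ends.** Take $N=\lceil q_*(\sqrt n+\frac12)\rceil$. On the largest disk about $q_0=N$, $f(q/q_*)$ is within $e^{-n}$ of $1$. By Cauchy's estimate, $P(z)$ is $2M$-Lipschitz for $|z|\le3/2$. Summing Eq. (18) with $Q=P(1)$ gives

$$\|\Pi_n(N)-P(1)\|\le4Me^{-n}.$$

The same bound holds for $\Pi_n(-N)-P(0)$.

The total error is at most $(4N+8)M2^{-n}$, with $N=O_M(n^{3/2}/\kappa_0)$. A choice $n=O_M(\log(1/\kappa_0\eta))$ makes it at most $\eta$. ∎

## Appendix B: Proof of Lemma 2

For each $k\ge1$, Suzuki [27] gives a product of at most $5^k$ factors $e^{c_jxP}$ and $e^{c_jxQ}$, with real $|c_j|\le1$, that agrees with $e^{x(P+Q)}$ through order $x^{2k}$.

Take $P=-it(1-\lambda)H_S$, $Q=-it\lambda H_T$ and $x=25^{-k}$. Both operators have norm at most $1/2$. Bounding the two Taylor remainders, one step has error $O\big((5^kx)^{2k+1}\big)$.

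Let $F$ be the product of $25^k$ such steps. Each step has norm $1+O(x)$, so telescoping gives total error

$$O\big(25^k\,5^{-k(2k+1)}\big)=O(5^{-k^2}).$$

The depth is at most $125^k$, and $k=O(\sqrt{\log(1/\eta)})$ suffices. The coefficients of each generator sum to one, so $F$ is exact when $P$ or $Q$ vanishes. ∎
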